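# A short proof of the criterion for $f(x,y)u+g(x,y,z)=0$ to be $\mathbb C^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaliman, Vénéreau and Zaidenberg determined when a hypersurface $f(x,y)u+g(x,y,z)=0$ in $\mathbb C^4$ is isomorphic to $\mathbb C^3$. We give a short proof of their theorem, with all six of its equivalent conditions. Apart from textbook material it uses only the Abhyankar–Moh–Suzuki theorem. We also recover their four sufficient conditions for $fu+g$ to be a variable.

## Introduction

Sathaye [Sa] proved that a plane in $\mathbb C^3$ whose equation has degree one in some variable can be rectified. In $\mathbb C^4$ it is already hard to decide whether such a hypersurface is an affine space. For instance, the Russell cubic $x^2u+x+y^2+z^3=0$ is smooth and contractible, but it is not $\mathbb C^3$ [ML]. Kaliman, Vénéreau and Zaidenberg settled the question for $X=p^{-1}(0)$, where

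$$p=f(x,y)\,u+g(x,y,z),\qquad f\ne0. \tag{1}$$

Their central result [KVZ, Thm. 3.21] says that $X\simeq\mathbb C^3$ exactly when, for suitable coordinates $(x,y)$, the polynomial $p$ restricts to a variable on every hyperplane $x=\lambda$. All fibers of $p$ are then isomorphic to $\mathbb C^3$. The theorem also translates these properties into conditions on the projection of the space curve $C=\{f=g=0\}$ to the plane curve $\Gamma=\{f=0\}$. The full statement is Theorem 3.4 below.

The original proof begins with a long study of bases in certain homology groups of $C$ and $\Gamma$. It then uses the Lin–Zaidenberg theorem, the theory of Jacobian derivations, two separate computations of the Derksen invariant, and Miyanishi's characterization of $\mathbb C^3$. Later algebraic proofs [Gu, GGP] treat $f\in\mathbb C[x]$, where $\Gamma$ consists of parallel lines from the outset. We know of no other proof of the general case.

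The present proof needs none of the ingredients just listed. It rests on two observations.

* Cohomology classes on $C$ whose residues add up to zero at each point come from $\Gamma$. Testing this on classes with residues $\pm1$, and on classes without residues, determines the shape of both curves up to cusps.
* A cusp on either curve makes $X$ degenerate, away from $u=0$, to a hypersurface of one and the same form $\zeta^e+t(\xi^k+\eta^l)^m=0$, $t\neq0$. This hypersurface has no nontrivial additive group action. Since every $m\ge1$ is allowed, the first Puiseux pair of the cusp suffices, and no global normal form is needed.

Much of the framework is taken from earlier work. The multiplicity matrix and the three types of components come from [KVZ], and Proposition 2.5 is a dual form of the first isomorphism in [KVZ, 2.19]. The passage to leading forms is the method of Makar-Limanov and Derksen [ML, De]. The authors of [KVZ] noted in their 4.24 that Miyanishi's theorem can be bypassed; Proposition 3.6 shortens that route. Whatever we borrow from [KVZ] is proved here.

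Section 1 collects elementary algebra. Section 2 contains the residue argument. Section 3 excludes cusps and proves the criterion. Section 4, which is not needed for the criterion, deduces the results on variables of [KVZ, Thm. 4.2].

## 1. Preliminaries

### The multiplicity matrix

**Notation 1.1.** Write $g=\sum b_j(x,y)z^j$. The hypersurface $X$ is irreducible if and only if $f$ and $g$ are coprime. In that case
$$A:=\mathbb C[X]=\mathbb C[x,y,z][g/f]\subset\mathbb C(x,y,z).$$
Let $q:X\to\mathbb C^2$ and $\pi:C\to\Gamma$ be the projections to the $(x,y)$-plane. Then
$$E:=q^{-1}(\Gamma)=C\times\mathbb C,\qquad X\setminus E\simeq(\mathbb C^2\setminus\Gamma)\times\mathbb C .$$

Let $\Gamma_i=\{f_i=0\}$ and $C_j$ be the irreducible components of $\Gamma$ and $C$, with $f_i$ irreducible. For smooth $X$, let $m_{ij}$ be the order of $f_i$ along $E_j=C_j\times\mathbb C$, and put $M=(m_{ij})$.

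We have $A/(f_i)=\bigl(\mathbb C[\Gamma_i][z]/(g)\bigr)[u]$. Hence, if $C_j$ dominates $\Gamma_i$ and $(P,z_0)$ is a general point of $C_j$, then $m_{ij}$ is the multiplicity of the root $z_0$ of $g(P,z)$.

**Lemma 1.2** (cf. [KVZ, 1.3]). *If $A$ is a polynomial ring, then $M$ is square and invertible over $\mathbb Z$. The same holds for a surface $f(y)u+g(y,z)=0$ with $f\neq0$.*

*Proof.* Consider the units of $A[1/f]=\mathbb C[x,y,z][1/f]$ modulo constants. The $f_i$ form a basis of this group, and so do the prime factors of $f$ in $A$. The transition matrix is $M$. For a surface, omit $x$. ∎

### Locally nilpotent derivations

**1.3.** Let $D\neq0$ be a locally nilpotent derivation (LND) of an affine $\mathbb C$-domain $B$. We use the following standard facts [Fr, Ch. 1].

* The maps $\exp(sD)$ form a nontrivial algebraic action of $(\mathbb C,+)$.
* The algebra $\ker D$ has transcendence degree $\dim B-1$. It contains all factors of its nonzero elements, and in particular all units.
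* If $B$ is $\mathbb Z^2$-graded, the lexicographically highest component of $D$ is a homogeneous LND.

Given integer weights of the variables, $d(F)$ denotes the highest weight occurring in a polynomial $F$, and $\hat F$ denotes the part of that weight.

**Lemma 1.4.** *Let $F,G\in\mathbb C[\xi,\eta,\zeta]$ be nonzero, and suppose that $A=\mathbb C[\xi,\eta,\zeta,u]/(Fu+G)$ is a polynomial ring. Choose integer weights such that $\hat F$ and $\hat G$ are coprime and $d(u)=d(G)-d(F)>0$. Then*
$$\hat A=\mathbb C[\xi,\eta,\zeta,u]/(\hat Fu+\hat G)$$
*has a nonzero LND that kills a nonzero homogeneous element of positive degree.*

*Proof.* Weights and leading forms extend multiplicatively to $\mathbb C(\xi,\eta,\zeta)\supset A$. Every polynomial $R(\xi,\eta,\zeta,u)$ representing a nonzero $r\in A$ has weight at least $d(r)$. Take one of least weight.

Then $\hat R$ is not divisible by the irreducible polynomial $\hat Fu+\hat G$, since otherwise subtracting a multiple of $Fu+G$ would lower the weight. So $\hat R(\xi,\eta,\zeta,-\hat G/\hat F)$ is nonzero. It is therefore the leading form of $r$, and $d(R)=d(r)$. Thus $\hat A$ is the associated graded ring of $A$.

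Write $A=\mathbb C[t_1,t_2,t_3]$. As $d(u)>0$, we may assume $d(t_1)>0$. Put $\partial=\partial/\partial t_2$, and let $\delta$ be the maximum of $d(\partial v)-d(v)$ over $v\in\{\xi,\eta,\zeta,u\}$. The Leibniz rule, applied to $R$, gives $d(\partial r)\le d(r)+\delta$. Hence $\partial$ induces a nonzero LND of degree $\delta$ on $\hat A$, and this LND kills $\hat t_1$. ∎

### Variables

An *$R$-variable* of a polynomial ring $R^{[n]}$ is a member of a system of $n$ generators over $R$. We say *variable* if $R=\mathbb C$, and *$x$-variable* if $R=\mathbb C[x]$. We call $p$ a *residual $x$-variable* if $p_\lambda=p(\lambda,y,z,u)$ is a variable of $\mathbb C[y,z,u]$ for every $\lambda\in\mathbb C$.

**Theorem 1.5** (Abhyankar–Moh [AM], Suzuki [Su]). *If $\mathbb C[y,z]/(v)\simeq\mathbb C^{[1]}$, then $v$ is a variable of $\mathbb C[y,z]$.*

**Lemma 1.6** (Russell [Ru]). *Let $R$ be a domain, $f\in R$ and $g=\sum b_jz^j\in R[z]$. Suppose that, modulo $f$, the coefficient $b_1$ is invertible and the $b_j$ with $j\geq2$ are nilpotent. Then $p=fu+g$ is an $R$-variable of $R[z,u]$.*

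*Proof.* The case $f=0$ is clear, so let $f\ne0$. The substitution $z\mapsto g$ is an automorphism of $(R/f)[z]$, because it is one modulo a nilpotent ideal. Lift its inverse to a polynomial $G$ over $R$. Then $w=(z-G(p))/f$ lies in $R[z,u]$. We have $z=G(p)+fw$ and
$$fu=p-g\bigl(G(p)+fw\bigr)\in f\,R[p,w].$$
Hence $R[z,u]=R[p,w]$. ∎

**Lemma 1.7** (cf. [Sa]). *For $p=f(y)u+g(y,z)$ the following are equivalent:*

(a) *$\mathbb C[y,z,u]/(p)\simeq\mathbb C^{[2]}$;*

(b) *$p$ is a variable;*

(c) *either $f=0$ and $g$ is a variable of $\mathbb C[y,z]$, or $f\ne0$ and $\deg g(c,z)=1$ for every root $c$ of $f$.*

*Proof.* Lemma 1.6 gives (c)⇒(b), and (b)⇒(a) is clear. Assume (a).

If $f=0$, the curve $g=0$ is reduced, smooth and contractible. It is therefore isomorphic to $\mathbb C$, and Theorem 1.5 applies.

If $f\neq0$, the divisors $y=c$ are disjoint, so each column of $M$ has one nonzero entry. By Lemma 1.2, $M$ is a permutation matrix. Thus, for each root $c$, the element $y-c$ is prime modulo $p$. This means that $\mathbb C[z,u]/(g(c,z))$ is a domain. Also $g(c,z)\ne0$, since $p$ is irreducible. So $g(c,z)$ has degree one. ∎

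The next lemma is an elementary special case of [KVZ, 1.29(c)], which goes back to work of Vénéreau.

**Lemma 1.8.** *Let $p\in\mathbb C[x,y,z,u]$ be an $x$-variable and let $0\neq\varphi\in\mathbb C[x]$. Suppose that for each root $\lambda$ of $\varphi$ we have $p_\lambda=\kappa u+v(y,z)$, where $\kappa\in\mathbb C$ and $v$ is a variable of $\mathbb C[y,z]$. Then $p(x,y,z,\varphi u)$ is an $x$-variable.*

*Proof.* The condition at the roots survives each substitution $u\mapsto(x-\lambda)u$. By induction and translation we may therefore take $\varphi=x$.

Write $B=\mathbb C[x,y,z,u]=\mathbb C[x,p,s,t]$. By hypothesis, $p$ and $u$ belong to one coordinate system of $B/(x)$. So after a $\mathbb C[p]$-automorphism of $\mathbb C[p][s,t]$ we may assume $s\equiv u \pmod x$. Then
$$\mathbb C[x,y,z,u/x]=B[u/x]=B[s/x]=\mathbb C[x,p,s/x,t].$$
Renaming $u/x$ as $u$ gives the assertion. ∎

## 2. The shape of the curves $C$ and $\Gamma$

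### Types of components

**2.1.** Let $X$ be smooth and irreducible. A component $C_j$ is *vertical* if $\pi(C_j)$ is a point; it is then a line parallel to the $z$-axis. Otherwise $C_j$ dominates some $\Gamma_i$. Both $C_j$ and $\Gamma_i$ are then called *horizontal* if the degree of $\pi|_{C_j}$ is one, and *slanted* if it is larger. The remaining components of $\Gamma$ are *vertical*.

The subscripts hor, nh and vert denote the unions of the horizontal, non-horizontal and vertical components. We factor $f=f_{\rm hor}f_{\rm nh}$ accordingly. The conditions of [KVZ] are as follows.

* **(α)** $\pi$ induces an isomorphism $C_{\rm hor}\setminus C_{\rm nh}\to\Gamma_{\rm hor}\setminus\Gamma_{\rm nh}$.
* **(β)** Each slanted component of $C$ or $\Gamma$ is a connected component of that curve and is homeomorphic to $\mathbb C$.
* **(γ)** The non-horizontal $\Gamma_i$ are homeomorphic to $\mathbb C$. Suitably scaled, their equations $f_i$ differ from one another by constants.
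* **(δ)** The components can be numbered so that $C_i$ and $\Gamma_i$ have the same type and, with the types in the order horizontal, slanted, vertical,
$$M=\begin{pmatrix}I&0&*\\0&I&0\\0&0&I\end{pmatrix}.$$
* **(ε)** The curves $C_{\rm nh}$ and $\Gamma_{\rm nh}$ are smooth.

Condition (δ) includes the statement that each $\Gamma_i$ is dominated by at most one $C_j$, so that its type is well defined.

**Remark 2.2.** Assume (δ). Then $\operatorname{div}f_i=E_i$ for every non-horizontal $\Gamma_i$, so $\pi^{-1}(\Gamma_{\rm nh})=C_{\rm nh}$. At a general point $P$ of a horizontal component, $g(P,z)$ has exactly one root, and this root is simple. Hence the $b_j$ with $j\ge2$ vanish on $\Gamma_{\rm hor}$.

**Theorem 2.3.** *If $X\simeq\mathbb C^3$, then (α), (β) and (δ) hold. The vertical components of $\Gamma$ are disjoint and isomorphic to $\mathbb C$. For slanted components, $\pi:C_i\to\Gamma_i$ is finite.*

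The proof occupies the rest of this section, where we assume $X\simeq\mathbb C^3$.

### Residues

**2.4.** The column of $M$ belonging to a non-vertical $C_j$ has one nonzero entry. By Lemma 1.2 these entries equal $1$ and lie in different rows. Listing the non-vertical components first, we get
$$M=\begin{pmatrix}I&*\\0&M'\end{pmatrix},\qquad \det M'=\pm1 .$$
In particular, $\partial g/\partial z\ne0$ at a general point of each non-vertical $C_j$.

Choose a finite set $\Sigma\subset\Gamma$, and put $\Gamma^*=\Gamma\setminus\Sigma$ and $C^*=\pi^{-1}(\Gamma^*)$. If $\Sigma$ is large enough, both curves are smooth, $\partial g/\partial z$ has no zero on $C^*$, and $C^*\to\Gamma^*$ is a finite unramified covering. This covering is empty over the vertical components. The set $C\setminus C^*$ is a disjoint union of finitely many points and vertical lines.

Let $F$ be $\Gamma$ or $C$. Each component of $F^*$ is a punctured compact Riemann surface. A puncture is either a branch of $F$ centered at a point of $F\setminus F^*$, or it lies at infinity. Every component has a puncture at infinity.

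All (co)homology has integer coefficients. The *residue* $\operatorname{res}_v\omega$ of $\omega\in H^1(F^*)$ at a puncture $v$ is the value of $\omega$ on a small positive loop around $v$. Any integers with sum zero on each component occur as the residues of some class. If $e_v$ is the ramification index of $\pi$ at a puncture $v$ of $C^*$, then
$$\operatorname{res}_v\pi^*\omega=e_v\operatorname{res}_{\pi(v)}\omega. \tag{2}$$

Call $\omega\in H^1(F^*)$ *balanced* if, at every isolated point of $F\setminus F^*$, the residues on the branches centered there add up to zero.

**Proposition 2.5.** *The map $\pi^*$ is a bijection from the balanced classes on $\Gamma^*$ to the balanced classes on $C^*$.*

*Proof.* We use Borel–Moore homology $\bar H_*$ [Fu, App. B]. Consider the exact sequence
$$\bar H_1(F\setminus F^*)\to\bar H_1(F)\to\bar H_1(F^*)=H^1(F^*)\to\bar H_0(F\setminus F^*).$$
Since $\bar H_0(\mathbb C)=\bar H_1(\mathbb C)=0$, the first group vanishes and the last is free on the isolated points. Up to sign, the last arrow adds the residues at each such point. So $\bar H_1(F)$ is the group of balanced classes.

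Duality gives isomorphisms, compatible with restriction to open subsets,
$$H^3(\mathbb C^2,\mathbb C^2\setminus\Gamma)=\bar H_1(\Gamma),\qquad H^3(X,X\setminus E)=\bar H_3(C\times\mathbb C)=\bar H_1(C).$$
Put $U=\mathbb C^2\setminus\Sigma$. Restriction followed by the Thom isomorphism gives the rows of the diagram
$$\begin{array}{ccccc}
H^3(\mathbb C^2,\mathbb C^2\setminus\Gamma)&\to&H^3(U,\mathbb C^2\setminus\Gamma)&\simeq&H^1(\Gamma^*)\\
\downarrow q^*&&\downarrow q^*&&\downarrow\pi^*\\
H^3(X,X\setminus E)&\to&H^3(q^{-1}U,X\setminus E)&\simeq&H^1(C^*).
\end{array}$$
By the above, each row maps its first group bijectively onto the balanced classes.

The right square commutes because $q$ is a submersion along $C^*\times\mathbb C$, where $\partial p/\partial z\ne0$. As $\mathbb C^2$ and $X$ are contractible, the left vertical arrow is the map $H^2(\mathbb C^2\setminus\Gamma)\to H^2(X\setminus E)$. This is an isomorphism by Notation 1.1. ∎

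**Lemma 2.6.** *Let $F'$ be $\Gamma_{\rm vert}$ or $C\setminus C_{\rm vert}$, and let $F_1$ be an irreducible component of $F'$. At least one of the following holds.*

(a) *$F_1$ is a connected component of $F'$, and its normalization is a bijection $\mathbb C\to F_1$.*

(b) *Some balanced class supported on $F'$ has residues $1$ and $-1$ at two punctures of $F_1$, and residue $0$ at the other punctures of $F_1$.*

(c) *$F_1$ has positive geometric genus.*

*Proof.* Call a puncture *free* if it has no center on $F'$. Balancing imposes no condition at free punctures, and every component has one.

If $F_1$ has two free punctures, or two branches at one point, prescribe the residues $1,-1$ there. If $F_1$ meets another component $F_2$ of $F'$ at $P$, prescribe $1$ at a branch of $F_1$ at $P$ and $-1$ at a free puncture of $F_1$, and do the same with opposite signs on $F_2$. In these cases (b) holds. In the remaining case (a) or (c) holds. ∎

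*Proof of Theorem 2.3.*

**Vertical components.** A balanced class supported on $\Gamma_{\rm vert}$ pulls back to zero, so it is zero by Proposition 2.5. This rules out case (b) of Lemma 2.6 for $F'=\Gamma_{\rm vert}$. It also rules out (c), because $H^1$ of the compact model embeds as the classes without residues. So the vertical $\Gamma_i$ are disjoint and have normalization $\mathbb C$.

Each column of $M'$ therefore has at most one nonzero entry. Thus $M'$ is a permutation matrix, and we may assume $M'=I$.

At a general point $P$ of a vertical $\Gamma_i$, the polynomial $g(P,z)$ has no root. So $g\equiv b_0\not\equiv0 \pmod{f_i}$. Since $\operatorname{div}f_i=E_i$, the ring
$$A/(f_i)=\bigl(\mathbb C[\Gamma_i]/(b_0)\bigr)[z,u]$$
is a domain, and so $b_0$ generates a maximal ideal of $\mathbb C[\Gamma_i]$. Thus $b_0$ has a single zero on $\Gamma_i$, which is a simple zero at a smooth point. On the normalization $\mathbb C$ it is a polynomial of degree one. Hence $\mathbb C[\Gamma_i]=\mathbb C[b_0]$.

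**Slanted components.** Let $C_i\to\Gamma_i$ have degree $n\ge2$. Apply Lemma 2.6 to $F_1=C_i\setminus C_{\rm vert}$.

In case (b), the class is a pullback $\pi^*\omega$. Let $v$ be the puncture of $F_1$ with residue $1$. By (2), $e_v=1$ and $\operatorname{res}_{\pi(v)}\omega=1$. Every puncture over $\pi(v)$ then has positive residue, so $v$ is the only one. This forces $n=1$.

In case (c), take two classes on the compact model of $C_i$ with intersection number $1$. They have no residues, so on $C_i\cap C^*$ they equal $\pi^*\omega_1$ and $\pi^*\omega_2$. By (2), $\omega_1$ and $\omega_2$ have no residues on $\Gamma_i$, so they extend to its compact model. Then $1=n\,(\omega_1\cdot\omega_2)$, which is impossible.

Hence (a) holds. The only free puncture of $F_1$ lies at infinity, so $C_i$ misses $C_{\rm vert}$. Thus $C_i$ is a connected component of $C$ with bijective normalization $\mathbb C\to C_i$. A nonconstant morphism from $\mathbb C$ to an affine curve is finite. So $C_i\to\Gamma_i$ is finite and surjective, and $\Gamma_i$ also has normalization $\mathbb C$.

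Let $P\in\Gamma_i$, and choose $Q\in C_i$ over $P$. No vertical line passes through $Q$, so $g(P,z)\not\equiv0$. By continuity of roots, a branch of $C$ at $Q$ lies over every branch of $\Gamma$ at $P$. Since $C$ has only one branch at $Q$, the curve $\Gamma$ has only one branch at $P$. This proves (β). We have also seen that no vertical line lies over $\Gamma_i$, which completes (δ).

**Horizontal components.** Let $P\in\Gamma_{\rm hor}\setminus\Gamma_{\rm nh}$. By Remark 2.2, $g(P,z)$ is nonzero and has degree at most one.

Suppose it is constant. Then $\pi^{-1}(P)=\emptyset$, and so $P\in\Sigma$. On a component $\Gamma_i$ through $P$, choose a branch at $P$ and a puncture at infinity. Both correspond to punctures at infinity of $C_i$. So some balanced class on $C^*$ has residues $1$ and $-1$ at these two punctures and no other nonzero residue.

This class is $\pi^*\omega$ with $\omega$ balanced. All components through $P$ are horizontal, so by (2) the residues of $\omega$ at $P$ add up to $1$. This is a contradiction.

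Thus $b_1$ has no zero on $\Gamma_{\rm hor}\setminus\Gamma_{\rm nh}$. By Remark 2.2, $C_{\rm hor}\setminus C_{\rm nh}$ is the graph of $-b_0/b_1$ over this curve. This is (α). ∎

## 3. Hypersurfaces isomorphic to $\mathbb C^3$

### Excluding cusps

**Theorem 3.1.** *If $X\simeq\mathbb C^3$, the slanted components of $\Gamma$ and $C$ are smooth.*

The proof uses two lemmas.

**Lemma 3.2.** *Suppose that the reduced zero set of $H\in\mathbb C^{[2]}$ is singular at $P$ and has only one branch there. Then there are polynomial coordinates $(\xi,\eta)$ centered at $P$, coprime integers $k,l\ge2$, and an integer $m\geq1$ with the following property. For the weights $-l$ of $\xi$ and $-k$ of $\eta$, the form $\hat H$ is a scalar multiple of $(\xi^k+\eta^l)^m$.*

*Proof.* In suitable affine coordinates the branch has an injective Puiseux parametrization $\xi=\tau^n$, $\eta=\psi(\tau)$, with $\operatorname{ord}\psi>n\ge2$. Some exponent of $\psi$ is not divisible by $n$. After subtracting a polynomial in $\xi$ from $\eta$, we have $\psi=c\tau^r+\cdots$ with $c\neq0$ and $n\nmid r$. Write $r/n=k/l$ in lowest terms, so that $k>l\ge2$.

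Up to a local unit, $H$ is a power of $\prod_{\theta^n=1}\bigl(\eta-\psi(\theta\xi^{1/n})\bigr)$. The leading form of this product is $(\eta^l-c^l\xi^k)^{n/l}$. Now rescale $\xi$. ∎

**Lemma 3.3.** *Let $k,l,e\ge2$ and $m\ge1$, with $k$ and $l$ coprime. Then the domain*
$$R=\mathbb C[t^{\pm1},\xi,\eta,\zeta]\big/\bigl(\zeta^e+t(\xi^k+\eta^l)^m\bigr)$$
*has no nonzero LND.*

*Proof.* Give $\xi,\eta,\zeta,t$ the bidegrees $(l,0)$, $(k,0)$, $(0,1)$, $(-klm,e)$. If $R$ has a nonzero LND, it has a homogeneous one. Its kernel $K$ is graded, contains $t^{\pm1}$, and has transcendence degree two.

A homogeneous element of $R$ has the form $t^i\zeta^j\phi(\xi,\eta)$ with $0\le j<e$. Here $\phi$ is weighted homogeneous, so it is a monomial times a product of binomials $\xi^k+\nu\eta^l$ with $\nu\in\mathbb C^*$. Some such element lies in $K\setminus\mathbb C[t^{\pm1}]$. Taking factors, we see that $K$ contains $\xi$, $\eta$, $\zeta$ or one of these binomials.

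If $m\ge2$, then $\zeta\in K$. Indeed, $\{\zeta=0\}$ is then the singular locus of $\operatorname{Spec}R$. So along the orbit of a smooth point, $\zeta$ is a polynomial without roots, and hence is constant.

If $\zeta\in K$, the defining equation gives $\xi^k+\eta^l\in K$. If $m=1$ and $\xi\in K$, it gives $\zeta^e+t\eta^l\in K$, and similarly if $m=1$ and $\eta\in K$. In every case, then, $K$ contains one of
$$\xi^k+\nu\eta^l,\qquad \zeta^e+t\eta^l,\qquad \zeta^e+t\xi^k .$$

Along a general orbit, this element and $t$ are nonzero constants, while $\xi,\eta,\zeta$ are polynomials in the group parameter. Two of them, say $a$ and $b$, satisfy $c_1a^i+c_2b^j=1$ with $c_1c_2\ne0$ and $i,j\ge2$. They are coprime, so differentiation gives $a\mid b'$ and $b\mid a'$. If one were nonconstant, both would be, and comparing degrees would give a contradiction.

So both are constant, and by the defining equation the third polynomial is constant too. Thus the action is trivial, a contradiction. ∎

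*Proof of Theorem 3.1.* Let $C_i$ and $\Gamma_i$ be slanted. By (β), the curves $C$ and $\Gamma$ have one branch at each point of these components.

*Case 1: $\Gamma_i$ is singular at $P$.* Put $e=\deg g(P,z)$; recall that $g(P,z)\not\equiv0$. At a general point $P'\in\Gamma_i$ the polynomial $g(P',z)$ has at least two roots. They stay bounded as $P'\to P$, because $C_i\to\Gamma_i$ is finite. Hence $e\ge2$.

Apply Lemma 3.2 to $f$ at $P$, and put $\zeta=z$. Give $\xi,\eta,\zeta$ the weights $-lN,-kN,1$, where $N>\deg_zg$ (cf. [KVZ, 3.11]). Then $u$ has weight $e+klmN>0$. After rescaling $u$, the ring $\hat A$ of Lemma 1.4 is defined by
$$(\xi^k+\eta^l)^mu+\zeta^e=0 .$$

*Case 2: $\Gamma_i$ is smooth and $C_i$ is singular at $Q$.* By Theorem 1.5 we may assume $\Gamma_i=\{x=0\}$. Then $f=x^e\tilde f$, where $\tilde f$ has no zero on $\Gamma_i$, and $C_i$ is the zero set of $g(0,y,z)$ in the plane $x=0$.

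The partial derivatives of $p$ in $y,z,u$ vanish on the line $\{Q\}\times\mathbb C\subset X$. If $e=1$, then $\partial p/\partial x$ equals $\tilde fu+\partial g/\partial x$ on this line and vanishes at one of its points. Since $X$ is smooth, $e\ge2$.

Apply Lemma 3.2 to $g(0,y,z)$ at $Q$, and put $\zeta=x$. Give $\xi,\eta,\zeta$ the weights $-l,-k,-N$, where $N>klm$. Then $u$ has weight $eN-klm>0$. After rescaling $u$, the ring $\hat A$ is defined by
$$\zeta^eu+(\xi^k+\eta^l)^m=0 .$$

In both cases each generator of positive weight is nilpotent in $\hat A/(u)$. So $u$ divides a power of every homogeneous element of positive degree. The LND given by Lemma 1.4 therefore kills $u$, and extends to a nonzero LND of $\hat A[1/u]$. But this is the ring of Lemma 3.3 with $t=u^{\pm1}$, a contradiction. ∎

### The criterion

**Theorem 3.4** ([KVZ, Thm. 3.21]). *Let $X=p^{-1}(0)$ with $p$ as in (1). For a suitable choice of polynomial coordinates $(x,y)$ in the plane, the following are equivalent.*

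(i) *$X\simeq\mathbb C^3$.*

(ii) *$p^{-1}(\mu)\simeq\mathbb C^3$ for all $\mu\in\mathbb C$.*

(iii) *All fibers of $x:X\to\mathbb C$ are reduced and isomorphic to $\mathbb C^2$.*

(iv) *All fibers of $(x,p):\mathbb C^4\to\mathbb C^2$ are reduced and isomorphic to $\mathbb C^2$.*

(v) *$p$ is a residual $x$-variable.*

(vi) *$X$ is smooth and irreducible, and (α)–(ε) hold.*

*More precisely, (i), (ii) and (vi) are equivalent. In any coordinates, (iii), (iv) and (v) are equivalent and imply (i). If (i) holds, there are coordinates with $f_{\rm nh}\in\mathbb C[x]$, and (iii)–(v) hold in all such coordinates.*

Before the proof we show that a residual $x$-variable of the form (1) defines an affine space.

**Lemma 3.5.** *Let $p$ as in (1) be a residual $x$-variable. Among the finitely many $\lambda$ with $f(\lambda,y)\equiv0$, let $V$ be the set of those with $\deg_zg(\lambda,y,z)=0$, and $S$ the set of those with $\deg_zg(\lambda,y,z)\geq2$. Write $f=\varphi(x)h$, where $\varphi$ collects all factors $x-\lambda$ with $\lambda\in V\cup S$. Then:*

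(a) *$\deg g(P,z)=1$ for all $P\in\Gamma$ with $x(P)\notin V\cup S$.*

(b) *The $b_j$ with $j\ge2$ vanish on $\{h=0\}$, and $h(\lambda,y)\in\mathbb C^*$ for $\lambda\in S$.*

(c) *If $V=\emptyset$, then $p$ is an $x$-variable.*

*Proof.* Suppose $f(\lambda,y)\equiv0$. By Lemma 1.7, $v=g(\lambda,y,z)$ is a variable of $\mathbb C[y,z]$. If $\deg_zv\geq1$, then $y$ is nonconstant on the line $v=0$, so $z$ is integral over $\mathbb C[y]$ modulo $v$. Hence the leading coefficient of $v$ in $z$ is constant. Together with Lemma 1.7 for the other values of $\lambda$, this gives (a).

The points in (a) are dense in $\{h=0\}$, so the $b_j$ with $j\geq2$ vanish on that curve. For $\lambda\in S$, one of these $b_j$ is a nonzero constant on the line $x=\lambda$. So $h$ has no zero on that line. This proves (b).

If $V=\emptyset$, then (a) and (b) show that $b_1$ has no zero on $\{h=0\}$. By Lemma 1.6 with $R=\mathbb C[x,y]$, the polynomial $hu+g$ is an $x$-variable. By (b), Lemma 1.8 applies to it and to $\varphi$. This proves (c). ∎

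**Proposition 3.6.** *If $p$ as in (1) is a residual $x$-variable, then $\mathbb C[x,y,z,u]/(p)\simeq\mathbb C[x]^{[2]}$ as a $\mathbb C[x]$-algebra.*

*Proof.* By Lemma 3.5(a) and the Nullstellensatz, the ideal $(f,b_1)$ contains a nonzero $r\in\mathbb C[x]$. We use induction on $\deg r$.

If $V=\emptyset$, apply Lemma 3.5(c). Otherwise translate $x$ so that $0\in V$. Then $p(0,y,z,u)$ is a variable lying in $\mathbb C[y]$, so it has degree one. After an affine change of $y$ we have $p=y+xG$.

We use a substitution of Shpilrain and Yu, as in [KVZ, 1.32 and 4.25]. Put
$$p'=p(x,xy,z,u)/x=y+G(x,xy,z,u).$$
The polynomials $p$ and $p'$ define isomorphic $\mathbb C[x]$-algebras. To see this, eliminate either $y'$ or $y$ from the pair of equations $y=xy'$ and $y'+G(x,y,z,u)=0$.

The polynomial $p'$ has the form (1), with $f'=f(x,xy)/x$ and $b_1'=b_1(x,xy)/x$. By Lemma 1.7 it is again a residual $x$-variable. Substituting $xy$ for $y$ in a relation $r\in(f,b_1)$ shows that $x$ divides $r$ and that $r/x\in(f',b_1')$. So the induction hypothesis applies to $p'$. ∎

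*Proof of Theorem 3.4.* In any coordinates, (v)⇒(iv)⇒(iii) is clear, and (iii)⇒(v) is Lemma 1.7. Proposition 3.6, applied to each $p-\mu$, gives (v)⇒(ii). Clearly (ii)⇒(i).

(i)⇒(vi). Theorems 2.3 and 3.1 give (α), (β), (δ) and (ε). They also show that the non-horizontal components of $\Gamma$ are disjoint copies of $\mathbb C$. If there are any, Theorem 1.5 lets us assume that one of them is $\{x=0\}$. On each of the others $x$ has no zero, so it is constant. This gives (γ).

(vi)⇒(v). By (γ), (ε) and Theorem 1.5, there are coordinates with $f_{\rm nh}\in\mathbb C[x]$. Fix any such coordinates, and let $\lambda\in\mathbb C$.

Suppose $f_{\rm nh}(\lambda)=0$. Then $\{x=\lambda\}$ is a non-horizontal component $\Gamma_i$. By Remark 2.2, $p_\lambda=g(\lambda,y,z)$ is a reduced equation of $C_i$. This curve is isomorphic to $\mathbb C$: either it is vertical, or (β) and (ε) apply. So $p_\lambda$ is a variable by Theorem 1.5.

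Suppose $f_{\rm nh}(\lambda)\neq0$. Then every $P\in\Gamma$ with $x(P)=\lambda$ lies in $\Gamma_{\rm hor}\setminus\Gamma_{\rm nh}$. By (α) and Remark 2.2, $g(P,z)$ has exactly one root and degree at most one, so its degree is one. Lemma 1.6 with $R=\mathbb C[y]$ now shows that $p_\lambda$ is a variable. ∎

## 4. The defining polynomial as a variable of $\mathbb C^{[4]}$

**Theorem 4.1** ([KVZ, Thm. 4.2]). *Let $X\simeq\mathbb C^3$, and choose coordinates with $f_{\rm nh}\in\mathbb C[x]$. Then $p$ is an $x$-variable in each of the following cases:*

(a) *$f\in\mathbb C[x]$;*

(b) *$\deg_zg\le1$;*

(c) *$\Gamma$ has no vertical component;*

(d) *$f_{\rm hor}$ is reduced.*

*Proof.* The reductions are those of [KVZ, §4.1]; we check that Lemma 1.8 suffices for them. By Theorem 3.4, $p$ is a residual $x$-variable, and we use only this property. In Lemma 3.5, the lines over $V$ are the vertical components of $\Gamma$, those over $S$ are the slanted ones, and $h=f_{\rm hor}$ up to a scalar.

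Case (c) is Lemma 3.5(c). For (a), apply Lemma 1.8 to $u+g$ and $\varphi=f$; its hypothesis holds by Lemma 1.7.

(b) Here $S=\emptyset$, so all common zeros of $f$ and $b_1$ lie over $V$. Thus
$$p=r(x)(Fu+Gz)+b_0$$
with $F,G\in\mathbb C[x,y]$ coprime. We use induction on $\dim_{\mathbb C}\mathbb C[x,y]/(F,G)$. If this is zero, a linear change of $(z,u)$ over $\mathbb C[x,y]$ reduces us to (a).

Otherwise $F$ and $G$ have a common zero over some $\lambda\in V$. Since they are coprime, $r(\lambda)=0$. By the Euclidean algorithm, a change of $(z,u)$ in $SL_2(\mathbb C[y])$ gives $F=(x-\lambda)F'$ without altering the ideal $(F,G)$.

Put $p'=r(F'u+Gz)+b_0$. Then $p'_\lambda=p_\lambda$, and the other specializations differ from those of $p$ by a scaling of $u$. So $p'$ is a residual $x$-variable. By additivity of intersection numbers, $(F',G)$ has smaller colength than $(F,G)$. Hence $p'$ is an $x$-variable, and so is $p$ by Lemma 1.8.

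(d) Put $\psi=\prod_{\lambda\in V}(x-\lambda)$ and $p'=\psi hu+g$. By Lemma 3.5(b), $p'$ is a residual $x$-variable, and the reduced polynomial $\psi h$ divides every $b_j$ with $j\ge2$. Adding a suitable polynomial in $x,y,z$ to $u$ therefore reduces $p'$ to case (b). Now apply Lemma 1.8 to $p'$ and $\varphi/\psi$. ∎
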